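# A direct proof that measurable conjugacies over accessible partially hyperbolic systems are continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin and Sadovskaya proved that a measurable conjugacy between a cocycle with standard holonomies and a uniformly quasiconformal Hölder cocycle, over an accessible, center bunched, volume-preserving diffeomorphism, is continuous. Their proof rests on the Burns–Wilkinson ergodicity theorem and the Avila–Santamaria–Viana regularity theorem, and through them on fake foliations, smooth center holonomies and juliennes. We give a short proof that uses none of these. From partially hyperbolic theory it takes only the classical regularity of the stable and unstable foliations. We also give brief proofs of the other two theorems of their paper.

## 1. Introduction

### The theorem

Let $M$ be a closed connected Riemannian manifold with volume $\operatorname{vol}$. Let $f$ be a diffeomorphism whose derivative is $\epsilon$-Hölder, $0<\epsilon\le1$. We assume that $f$ is *partially hyperbolic*: there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and continuous positive functions $\nu<1$, $\hat\nu<1$, $\gamma$, $\hat\gamma$ such that, for unit vectors,
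$$\|Df\,v^s\|<\nu<\gamma<\|Df\,v^c\|<\hat\gamma^{-1}<\hat\nu^{-1}<\|Df\,v^u\|.$$
We assume that $f$ preserves a probability measure $m$ equivalent to $\operatorname{vol}$. We assume that $f$ is *accessible*: any two points are joined by a finite chain of paths in stable and unstable leaves. Finally, we assume
$$\nu^\epsilon<\gamma\hat\gamma,\qquad \hat\nu^\epsilon<\gamma\hat\gamma. \tag{B}$$

This covers both cases treated in [KS]. For $C^2$ maps take $\epsilon=1$, and (B) is center bunching. For $C^{1+\epsilon}$ maps, (B) follows from strong center bunching, which requires the same inequalities with a smaller exponent. The assumptions also hold for $f^{-1}$, so each statement about stable leaves has an unstable counterpart.

For $\sigma\in\{s,u\}$, let $\mathcal W^\sigma$ be the foliation tangent to $E^\sigma$. Let $\Omega^\sigma_R$ be the set of pairs of points on a common leaf at leaf distance at most $R$.

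A continuous map $A:M\to GL(V)$ generates the cocycle $A^n_x=A(f^{n-1}x)\cdots A(x)$, with $A^{-n}_x=(A^n_{f^{-n}x})^{-1}$. *Holonomies* for $A$ are operators $H^{A,\sigma}_{x,y}\in GL(V)$, defined for $y\in\mathcal W^\sigma(x)$ and continuous on each $\Omega^\sigma_R$, such that
$$H_{x,x}=\mathrm{Id},\qquad H_{y,z}H_{x,y}=H_{x,z},\qquad A(y)H_{x,y}=H_{fx,fy}A(x). \tag{H}$$
They are *standard* if $H_{x,y}=\lim (A^n_y)^{-1}A^n_x$, where $n\to+\infty$ for $\sigma=s$ and $n\to-\infty$ for $\sigma=u$. The cocycle is *uniformly quasiconformal* if
$$\mathcal K_A(x,n)=\|A^n_x\|\,\|(A^n_x)^{-1}\|$$
is bounded on $M\times\mathbb Z$.

Given two cocycles $A,B$ with holonomies, put
$$h^\sigma_{x,y}(c)=H^{A,\sigma}_{x,y}\;c\;(H^{B,\sigma}_{x,y})^{-1},\qquad c\in\operatorname{End}(V).$$
A map $C$ *intertwines the holonomies on* $Y\subset M$ if $C(y)=h^\sigma_{x,y}C(x)$ whenever $x,y\in Y$, $\sigma\in\{s,u\}$ and $y\in\mathcal W^\sigma(x)$.

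**Theorem 1** ([KS, Theorem 4.2]). *Let $\dim V<\infty$. Suppose that $A$ has standard holonomies and that $B$ is Hölder and uniformly quasiconformal. Then $B$ has standard holonomies. Every measurable $C:M\to GL(V)$ satisfying*
$$A(x)=C(fx)B(x)C(x)^{-1} \tag{C}$$
*almost everywhere agrees almost everywhere with a continuous map $M\to GL(V)$ that satisfies (C) everywhere and intertwines the standard holonomies on $M$.*

### Previous proofs

Wilkinson [W] treated real-valued cocycles, and Sadovskaya [Sad] treated fiber bunched cocycles over hyperbolic systems. Theorem 1 is due to Kalinin and Sadovskaya [KS]. They first use the ergodicity theorem of Burns and Wilkinson [BW] and a Lusin argument to get intertwining almost everywhere. They then quote [ASV, Theorem D] to get continuity. Their later generalization [KS23] also relies on [ASV], and I know of no earlier proof that avoids this machinery.

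The difficulty lies in the quoted results. Indeed, the case $A=B=\mathrm{Id}$ of Theorem 1 already implies that $f$ is ergodic. The theorem of [ASV] is built on the julienne density theory of [BW]. That theory requires fake invariant foliations and the regularity of holonomies between center leaves [PSW]. This regularity is delicate below $C^2$; see Brown [Br] and Saghin [Sag].

### What is new

The contribution is a proof of Theorem 1 that replaces this whole chain by a few direct estimates.

| Needed in the earlier proof | Used here |
|---|---|
| Fake foliations and regularity of center holonomies | One scalar recursion (Lemma 2) |
| Julienne measure estimates and density theory | A Bowen-ball estimate and three uses of Fubini (Lemma 3, Proposition 4) |
| Ergodicity of $f$ | Not needed; it is a consequence |
| The continuity theorem of [ASV] | A compact-graph argument (Lemma 7) |

The $C^2$ and $C^{1+\epsilon}$ cases are handled together, and the additional inequalities in the definition of strong center bunching are not needed.

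Several ideas are borrowed. Transporting density by unstable, stable and unstable moves comes from [GPS, PS00, BW]. Correcting a section by its density values, and applying Baire's theorem to accessibility, come from [ASV]. Lemma 3 is a version of the Bowen–Ruelle volume lemma [BR]. Lemma 6 is the usual Livšic argument, as in [KS], modified to avoid ergodicity.

### The classical facts we use

Besides the theorems of Lusin, Birkhoff, Lebesgue, Baire and Brouwer, we use two facts. They hold for every $C^{1+\epsilon}$ partially hyperbolic diffeomorphism, without bunching or accessibility; see [BP, PS72, Pe] and the summary in [BW].

**(F1)** The splitting is continuous, and $E^s,E^u$ are Hölder. They are tangent to continuous invariant foliations with $C^1$ leaves. In particular, each $\Omega^\sigma_R$ is compact. Also, if $x\in\mathcal W^\sigma(y)$ and $y_j\to y$, then there are $R$ and $x_j\to x$ with $(x_j,y_j)\in\Omega^\sigma_R$.

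**(F2)** These foliations are absolutely continuous with bounded Jacobians. That is, in a small foliation box with a smooth transversal $\Sigma$, the volume of a Borel set $X$ is comparable, up to a constant independent of $X$, to
$$\int_\Sigma \operatorname{vol}_{W(z)}(X)\,d\operatorname{vol}_\Sigma(z).$$
Here $W(z)$ is the plaque through $z$, and $\operatorname{vol}_W(X)$ is the leaf volume of $X\cap W$.

## 2. Two small sets

Let $y\in\mathcal W^s(x)$. We want to compare a ball of radius about $r$ at $y$ with one at $x$. We will compress the first ball along unstable leaves into a set $T$, slide $T$ along stable leaves to a set $S$ near $x$, and expand $S$ along unstable leaves. Lemma 2 shows that $S$ has size $O(r)$. Lemma 3 shows that the compression and the expansion cancel.

In Sections 2 and 3, the constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ do not depend on $r$, on the time indices, or on the points and plaques being estimated.

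### Charts

On $T_pM$ use the norm $|v|=\max(\|v^s\|,\|v^c\|,\|v^u\|)$. Write $v^{cs}=v^c+v^s$, $v^{cu}=v^c+v^u$, $L=D_pf$ and $\lambda=\hat\gamma^{-1}$. By compactness there is $\kappa>0$ such that, at every $p$,
$$
\begin{aligned}
|Lv^s|&\le(\nu-2\kappa)|v^s|, & |Lv^{cu}|&\ge(\gamma+2\kappa)|v^{cu}|,\\
|Lv^{cs}|&\le(\lambda-2\kappa)|v^{cs}|, & |Lv^u|&\ge(\lambda+2\kappa)|v^u|.
\end{aligned}\tag{1}
$$

Identify $U_p=\{|v|<\rho\}$ with a neighborhood of $p$ by $\exp_p$. Read $f$ in the exponential charts at $p$ and $fp$, so that $f(0)=0$. For small $\rho$, uniformly in $p$,
$$|fa-fb-L(a-b)|\le\kappa|a-b|,\qquad |f(a+b)-fa-fb|\lesssim|a|^\epsilon|b| \tag{2}$$
whenever $|a|,|b|<\rho/2$. The second estimate follows by integrating $(Df(a+tb)-Df(tb))\,b$ over $0\le t\le1$.

A *$\sigma$-plaque* in $U_p$ is a connected component of the intersection of a $\sigma$-leaf with $U_p$ that meets $\{|v|<\rho/2\}$. For small $\rho$, each plaque is a graph of slope at most $1/4$ over the $\rho$-ball in $E^\sigma(p)$. On a plaque we therefore have $|a-b|=|a^\sigma-b^\sigma|$, and leaf volume is uniformly comparable to Lebesgue measure in the coordinate $v^\sigma$.

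Fix $\delta\ll\rho$, independent of $p$, with the following property.

**(P)** If $a,b$ lie on one plaque in $U_p$ and $|a|,|b|\le5\delta$, then $fa,fb$ lie on one plaque in $U_{fp}$. If the plaque is stable, then $|fa-fb|\le\nu(p)|a-b|$.

The first assertion holds because $a$ and $b$ are joined in their plaque by a path of length $O(\delta)$. The second then follows from (1) and (2).

### The sets $T$ and $S$

Fix $x\in M$, and fix $y$ on the stable plaque of $x$ in $U_x$ with $|y|\le\delta$. We write $z_k$ for $f^kz$, read in the chart $U_{f^kx}$. We put $\nu_k=\prod_{j<k}\nu(f^jx)$, and define $\gamma_k$ and $\lambda_k$ in the same way. By (P), $|y_k|\le\delta\nu_k$. By (B), there is $\theta<1$ that bounds the three functions $\nu$, $\nu/\gamma$ and $\nu^\epsilon\lambda/\gamma$.

For small $r>0$, let $n$ be the least positive integer with $\nu_n/\gamma_n\le r$, and put $r_k=r\lambda_k$. Then $r\asymp\nu_n/\gamma_n$, and $n\to\infty$ as $r\to0$. Since $\nu\le\nu^\epsilon$ and $\gamma<\lambda$,
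$$r_k\lesssim\frac{\nu_n\lambda_k}{\gamma_n}\le\theta^n\quad(0\le k\le n),\qquad\qquad \nu_n\le r\gamma_n\le r_n. \tag{3}$$
Take $r$ so small that all these $r_k$ are at most $\delta$. Define compact subsets of $U_x$ by
$$
\begin{aligned}
T&=\{z:\ |z_k-y_k|\le r_k\ \text{ for }0\le k\le n\},\\
S&=\{w:\ |w^s|\le r\ \text{ and $w$ lies on a stable plaque that meets }T\}.
\end{aligned}
$$

Suppose $z\in T$ and $w\in S$ lie on one stable plaque. Then $|w-z|=|w^s-z^s|\le3\delta$. Induction using (P) gives, for $0\le k\le n$,
$$|w_k-z_k|\le3\delta\nu_k,\qquad |z_k|,\,|w_k|\le4\delta\nu_k+r_k\le5\delta. \tag{4}$$

**Lemma 2.** *There is $K$, independent of $r$, such that $S\subset\{|w|\le Kr\}$.*

*Proof.* With $z,w$ as above, put $b_k=z_k-y_k$ and
$$\Delta_k=w_k-b_k=(w_k-z_k)+y_k.$$
Then $|b_k|\le r_k$ and $|\Delta_k|\le4\delta\nu_k$. We have
$$\Delta_{k+1}=\big(fw_k-fb_k\big)-\big(f(y_k+b_k)-fy_k-fb_k\big),$$
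so (2) gives
$$|\Delta_{k+1}-L\Delta_k|\le\kappa|\Delta_k|+O(\nu_k^\epsilon r_k).$$
Put $g_k=|\Delta_k^{cu}|-|\Delta_k^s|$. Using the first line of (1), the inequality $\nu<\gamma$, and $|\Delta_k|\le|\Delta_k^{cu}|+|\Delta_k^s|$, we obtain
$$g_{k+1}\ge\gamma(f^kx)\,g_k-O(\nu_k^\epsilon r_k).$$
Divide by $\gamma_{k+1}$ and sum over $k<n$:
$$g_0\le\frac{g_n}{\gamma_n}+O\Big(r\sum_{k<n}\frac{\nu_k^\epsilon\lambda_k}{\gamma_k}\Big)\le\frac{4\delta\nu_n}{\gamma_n}+O\Big(r\sum_{k\ge0}\theta^k\Big)\lesssim r.$$
Since $|\Delta_0^s|\le|w^s|+|b_0|\le2r$, it follows that $|\Delta_0|\lesssim r$. Hence $|w|\le|\Delta_0|+|b_0|\lesssim r$. ∎

Let $d_\sigma=\dim E^\sigma$, let $J$ be the Jacobian of $Df^n$ on $E^u(x)$, and put $\tau=r_n^{d_u}/J$.

**Lemma 3.** *Let $W$ be an unstable plaque in $U_x$. Then $\operatorname{vol}_W(S)\lesssim\tau$. If $W$ meets $\{|v-y|\le r/2\}$, then $\operatorname{vol}_W(T)\gtrsim\tau$.*

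*Proof.* By (3) and (4), every $v\in S\cup T$ satisfies $|v_k|\lesssim\theta^k$ for $k\le n$. The logarithm of the unstable Jacobian of $f$ is Hölder by (F1). Summing along the orbit shows that the unstable Jacobian of $f^n$ is $\asymp J$ on $S\cup T$.

By (P) and (4), the set $f^n(W\cap S)$ lies in one plaque. By (3) and (4), it lies in a ball of radius $O(r_n)$. This gives the upper bound.

For the lower bound, let $Q_k=\{|v-y_k|\le r_k\}$. A *crossing disc* in $Q_k$ is a subset of $Q_k$ of the form
$$D=\{v\in W':\ |(v-y_k)^u|\le r_k\},$$
where $W'$ is an unstable plaque. Since $W$ has slope at most $1/4$ and passes within $r/2$ of $y$, the set $W\cap Q_0$ is a crossing disc.

We claim that, for $k<n$, the image of a crossing disc $D$ in $Q_k$ contains one in $Q_{k+1}$. Parametrize $v\in D$ by $a=(v-y_k)^u$. By (2),
$$fv-y_{k+1}=L(v-y_k)+e(a),\qquad |e(a)|\le\kappa r_k.$$
By (1), the $cs$-component of this vector has norm at most $r_{k+1}$. Its $u$-component takes every value $b$ with $|b|\le r_{k+1}$. Indeed, by (1) the continuous map $a\mapsto L^{-1}(b-e(a)^u)$ sends the ball $|a|\le r_k$ into itself, so it has a fixed point. Since $fD$ lies in one plaque by (P), the claim follows.

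By induction, $f^n(W\cap T)$ contains a crossing disc in $Q_n$. That disc has leaf volume $\asymp r_n^{d_u}$, which gives the lower bound. ∎

## 3. Approximate limits travel along leaves

A Borel map $C:M\to\operatorname{End}(V)$ has *approximate limit* $c$ at $x$ if, for every $\eta>0$,
$$\operatorname{vol}\{z:\ \operatorname{dist}(z,x)\le r,\ \|C(z)-c\|>\eta\}=o(r^{\dim M})\qquad(r\to0).$$
Such a limit is unique. It can equally be tested with balls in any smooth chart and any norm.

**Proposition 4.** *Suppose that a Borel map $C$ intertwines the holonomies on a Borel set $Y$ of full volume. If $C$ has approximate limit $c$ at $x$, and $y\in\mathcal W^\sigma(x)$, then $C$ has approximate limit $h^\sigma_{x,y}c$ at $y$.*

*Proof.* By symmetry take $\sigma=s$. By subdividing a path in the leaf, we may assume that $x,y$ are as in Section 2. Put
$$P_0=\{|v-y|\le r/2\},\qquad P_1=T,\qquad P_2=S,\qquad P_3=\{|v|\le(K+1)r\}.$$
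As $r\to0$, the sets $P_0,P_1$ shrink to $y$, and by Lemma 2 the sets $P_2,P_3$ shrink to $x$. Every plaque $W$ of type $\sigma_i$ that meets $P_i$ satisfies the following bounds.

| $i$ | $\sigma_i$ | $\operatorname{vol}_W(P_i)$ | $\operatorname{vol}_W(P_{i+1})$ | ratio $t_i$ |
|---|---|---|---|---|
| 0 | $u$ | $\lesssim r^{d_u}$ | $\gtrsim\tau$ | $r^{d_u}/\tau$ |
| 1 | $s$ | $\lesssim r^{d_s}$ | $\gtrsim r^{d_s}$ | $1$ |
| 2 | $u$ | $\lesssim\tau$ | $\gtrsim r^{d_u}$ | $\tau/r^{d_u}$ |

The two bounds by $\tau$ are Lemma 3. The lower bound for $P_3$ holds because $P_3$ contains the $r$-neighborhood of $S$, by Lemma 2. The other three bounds follow from the definitions. Note that $t_0t_1t_2=1$.

Put $c_0=c_1=h^s_{x,y}c$ and $c_2=c_3=c$, and let
$$X_i(\eta)=\{z\in P_i\cap Y:\ \|C(z)-c_i\|>\eta\}.$$
Suppose that $z\in P_i\cap Y$ and $w\in P_{i+1}\cap Y$ lie on one $\sigma_i$-plaque. Then $C(z)=h^{\sigma_i}_{w,z}C(w)$. As $r\to0$, the pair $(w,z)$ tends uniformly to $(y,y)$, $(x,y)$ or $(x,x)$, according as $i=0,1,2$. By continuity of the holonomies, for each $\eta>0$ there is $\eta'>0$ such that, for all small $r$,
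$$\|C(w)-c_{i+1}\|\le\eta'\quad\Longrightarrow\quad\|C(z)-c_i\|\le\eta.$$

Thus, if a $\sigma_i$-plaque $W$ meets $X_i(\eta)$, then all of $W\cap P_{i+1}$ lies in $X_{i+1}(\eta')\cup(M\setminus Y)$. By the table, every $\sigma_i$-plaque therefore satisfies
$$\operatorname{vol}_W\big(X_i(\eta)\big)\lesssim t_i\operatorname{vol}_W\big(X_{i+1}(\eta')\cup(M\setminus Y)\big).$$
Integrating over plaques by (F2) gives
$$\operatorname{vol}X_i(\eta)\lesssim t_i\operatorname{vol}X_{i+1}(\eta').$$
Apply this for $i=0,1,2$. For each $\eta>0$ we get $\eta''>0$, independent of $r$, such that
$$\operatorname{vol}X_0(\eta)\lesssim\operatorname{vol}X_3(\eta'')=o(r^{\dim M}).$$
This says that $C$ has approximate limit $c_0$ at $y$. ∎

## 4. Proof of Theorem 1

We continue to write $x_n=f^nx$ and $\nu_n(x)=\prod_{j<n}\nu(x_j)$. For a cocycle $G$, put $\Pi^G_n(x,y)=(G^n_y)^{-1}G^n_x$. For any operator $X$,
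$$\|(G^n_x)^{-1}XG^n_x-\mathrm{Id}\|\le\mathcal K_G(x,n)\,\|X-\mathrm{Id}\|. \tag{5}$$

The next lemma is known [ASV, KS13, Sad]. We include a proof, valid for any Banach space $V$.

**Lemma 5.** *Suppose that $G$ is $\beta$-Hölder and that $\mathcal K_G(x,n)\,\nu_n(x)^\beta=O(\vartheta^n)$ uniformly in $x$, for some $0<\vartheta<1$. Then $G$ has a standard stable holonomy, and $\|H^{G,s}-\Pi^G_n\|=O(\vartheta^n)$ uniformly on each $\Omega^s_R$.*

*Proof.* On $\Omega^s_R$ we have $\operatorname{dist}(x_n,y_n)=O(\nu_n(x))$, since (P) applies after a bounded number of iterates. Hence, by (5),
$$\Pi^G_{n+1}=\Pi^G_n\cdot(G^n_x)^{-1}\big[G(y_n)^{-1}G(x_n)\big]G^n_x=\Pi^G_n\cdot\big(\mathrm{Id}+O(\vartheta^n)\big).$$
So the products are uniformly bounded and converge at the stated rate to a continuous limit. The limit is invertible because $\Pi^G_n(x,y)^{-1}=\Pi^G_n(y,x)$ also converges. The identities (H) follow by passing to the limit. ∎

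The lemma applies to $B$, over both $f$ and $f^{-1}$, since $\mathcal K_B$ is bounded. So $B$ has standard holonomies.

Now let $C$ be as in Theorem 1; we may take it to be Borel. By Lusin's theorem there are increasing compact sets $\Lambda_j$ with $m(\Lambda_j)\to1$ such that $C$ is continuous on each $\Lambda_j$.

**Lemma 6.** *$C$ intertwines the holonomies on a Borel set of full volume.*

*Proof.* By Birkhoff's theorem, the frequency $\phi_j(x)$ of visits of the forward orbit of $x$ to $\Lambda_j$ exists almost everywhere, and $\int\phi_j\,dm=m(\Lambda_j)$. The functions $\phi_j\le1$ increase with $j$, so they tend to $1$ almost everywhere. Let $Y^s$ be the full-measure set of points where this holds and where (C) holds along the whole orbit.

Let $x,y\in Y^s$ lie on one stable leaf. Choose $j$ with $\phi_j(x),\phi_j(y)>1/2$. Then $x_n,y_n\in\Lambda_j$ for infinitely many $n$, and $C(y_n)^{-1}C(x_n)\to\mathrm{Id}$ along these $n$ by uniform continuity. By (C),
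$$\Pi^A_n(x,y)\,C(x)=C(y)\,\Pi^B_n(x,y)\cdot(B^n_x)^{-1}\big[C(y_n)^{-1}C(x_n)\big]B^n_x.$$
Pass to the limit along these $n$, using (5) and the boundedness of $\mathcal K_B$. This gives $H^{A,s}_{x,y}C(x)=C(y)H^{B,s}_{x,y}$. The same argument for $f^{-1}$ gives a set $Y^u$, and we take $Y^s\cap Y^u$. ∎

The last lemma holds for any Banach space $V$ and any holonomies.

**Lemma 7.** *A map $F$ that intertwines the holonomies on all of $M$ is continuous.*

*Proof.* Fix $p_0\in M$. The chains $(p_0,\dots,p_{2N})$ whose successive pairs lie alternately in $\Omega^s_1$ and $\Omega^u_1$ form a compact set. Let $M_N$ be the compact set of their endpoints. The value $F(p_{2N})$ is obtained from $F(p_0)$ by holonomies, so it depends continuously on the chain. Hence the graph of $F|_{M_N}$ is compact, and $F|_{M_N}$ is continuous.

By accessibility, $M=\bigcup_NM_N$. By Baire's theorem some $M_N$ has an interior point, so $F$ has a point of continuity.

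Suppose that $F$ is continuous at $x$, that $y\in\mathcal W^\sigma(x)$, and that $y^{(j)}\to y$. By (F1), choose $x^{(j)}\to x$ with $(x^{(j)},y^{(j)})\in\Omega^\sigma_R$. Then
$$F(y^{(j)})=h^\sigma_{x^{(j)},y^{(j)}}F(x^{(j)})\to h^\sigma_{x,y}F(x)=F(y).$$
So $F$ is continuous at $y$. By accessibility it is continuous everywhere. ∎

**End of the proof of Theorem 1.** Let $\tilde C(x)$ denote the approximate limit of $C$ at $x$, where it exists. At each Lebesgue density point of a set $\Lambda_j$, this limit exists and equals $C(x)$. So $\tilde C=C$ almost everywhere.

Start from one such point. By Lemma 6, Proposition 4 and accessibility, $\tilde C$ is defined everywhere and intertwines the holonomies on $M$. Its values are invertible, because the maps $h^\sigma_{x,y}$ preserve $GL(V)$. By Lemma 7, $\tilde C$ is continuous. It satisfies (C) almost everywhere, hence everywhere. ∎

## 5. The other two theorems of [KS]

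Lemmas 5 and 7 also give short proofs of the remaining theorems of [KS]. Here $V$ is any Banach space.

**Theorem 8** ([KS, Theorem 3.5]). *Suppose that $A$ is $\beta$-Hölder and $\|A\|\,\|A^{-1}\|\,\nu^\beta<1$ on $M$. Then there is $\alpha\in(0,\beta)$ such that the standard stable holonomy $H_{x,y}$ and its inverse are $\alpha$-Hölder on each $\Omega^s_R\subset M\times M$.*

*Proof.* Lemma 5 applies with $\vartheta=\max\|A\|\|A^{-1}\|\nu^\beta$. Take $(x,y),(x',y')\in\Omega^s_R$, and put $t=\max\{\operatorname{dist}(x,x'),\operatorname{dist}(y,y')\}$. We may assume $0<t<1$.

The map $\Pi^A_n$ is a product of $2n$ uniformly bounded factors. Each factor is $\beta$-Hölder on $M\times M$ with a constant at most exponential in $n$. So there is $N>1$, depending only on $f$ and $A$, such that
$$\|H_{x,y}-H_{x',y'}\|=O(\vartheta^n+N^nt^\beta)\qquad\text{for all }n\ge0.$$
Choose $n$ with $(\vartheta/N)^{n+1}<t^\beta\le(\vartheta/N)^n$. The bound becomes $O(t^\alpha)$, where $\alpha=\beta\log(1/\vartheta)/\log(N/\vartheta)$. For inverses use $H_{x,y}^{-1}=H_{y,x}$. ∎

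This is the statement of [KS], although the exponent may be smaller than the one computed in their proof.

For a chain $P$ of stable and unstable paths, let $h^P$ be the composition of the maps $h^\sigma$ along $P$.

**Theorem 9** ([KS, Theorem 4.7]). *Let $A,B$ have holonomies, and let $p\in M$ and $c\in GL(V)$. Suppose that*

1. *$h^Pc=c$ for every closed chain $P$ based at $p$;*
2. *$A(p)=(h^Pc)\,B(p)\,c^{-1}$ for some chain $P$ from $p$ to $fp$.*

*Then there is a continuous solution $C$ of (C), with $C(p)=c$, that intertwines the holonomies on $M$.*

*Proof.* As in [KS], put $C(y)=h^Pc$ for any chain $P$ from $p$ to $y$. By the first assumption, $C$ is well defined and intertwines the holonomies. By Lemma 7 it is continuous. By (H), the map $x\mapsto A(x)^{-1}C(fx)B(x)$ also intertwines the holonomies. It equals $C$ at $p$ by the second assumption, and hence everywhere by accessibility. ∎
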